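\documentclass[11pt,reqno]{amsart}
\usepackage[letterpaper,margin=1in]{geometry}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\eps}{\varepsilon}
\newcommand{\ud}{\mathrm d}
\newcommand{\calG}{\mathcal G}
\newcommand{\calH}{\mathcal H}
\newcommand{\calK}{\mathcal K}
\newcommand{\calN}{\mathcal N}
\newcommand{\calR}{\mathcal R}
\newcommand{\calV}{\mathcal V}
\newcommand{\calW}{\mathcal W}
\newcommand{\Ps}{P_{\mathrm s}}
\newcommand{\Pd}{P_{\mathrm d}}
\newcommand{\ue}{\underline e}
\newcommand{\jap}[1]{\langle #1\rangle}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\DeclareMathOperator{\sech}{sech}
\DeclareMathOperator{\diag}{diag}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{assumption}[theorem]{Assumption}
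\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title[Dispersive estimates by analytic continuation]{Dispersive estimates for 1D matrix Schr\"odinger operators with threshold resonance by analytic continuation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the dispersive and local decay estimates of Y.~Li for non-self-adjoint matrix Schr\"odinger operators on the line with a threshold resonance. After an explicit phase is removed, the perturbation of the resolvent kernel is meromorphic in a strip as a bounded function of the two space variables. One integration by parts rules out real poles and computes the value at the threshold. It follows that the propagator is a superposition of free propagators, and both estimates can be read off. The proof needs no Jost solutions, no iterated resolvent expansion and no decomposition into energy regimes.
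\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

This article concerns the long-time behavior of the group $e^{it\calH}$ generated by
\begin{equation}\label{eqn: H}
\calH=\calH_0+\calV=\begin{bmatrix}-\partial_x^2+\mu&0\\0&\partial_x^2-\mu\end{bmatrix}
+\begin{bmatrix}-V_1&-V_2\\V_2&V_1\end{bmatrix}\quad\text{on } L^2(\R;\C^2).
\end{equation}
Here $\mu>0$, the potentials $V_1,V_2$ are real and decay exponentially, and the domain is $H^2(\R;\C^2)$. The essential spectrum is $\Sigma:=(-\infty,-\mu]\cup[\mu,\infty)$. Li \cite{Li} proved that when the thresholds $\pm\mu$ are resonances, the continuous part of the evolution decays like $|t|^{-\frac12}$, and locally like $|t|^{-\frac32}$ once an explicit operator of rank two is subtracted. Our purpose is to give a simpler proof of this theorem.

\subsection{Motivation}
Operators of the form \eqref{eqn: H} govern small perturbations of solitary waves of nonlinear Schr\"odinger equations, and decay estimates for $e^{it\calH}$ are the linear input to perturbative proofs of asymptotic stability. A threshold resonance occurs already for the focusing cubic equation. There $\mu=1$, $V_1=4\sech^2x$, $V_2=2\sech^2x$, and $(\tanh^2x,-\sech^2x)^\top$ is a bounded solution of $\calH\Psi=\Psi$; see \cite{CGNT,Li}. To treat the nonlinear terms one then needs the exact form of the slowly decaying part of the linear flow.

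\subsection{Main result}
We keep the labels of the hypotheses in \cite{Li}. That paper also imposes two positivity conditions, (A1) $-\sigma_3\calV\ge0$ and (A2) $-\partial_x^2+\mu-V_1+V_2\geq0$, which our proof does not use.

\begin{assumption}\label{assumption: Li}\
\begin{enumerate}
\item[(A3)] $|V_1(x)|+|V_2(x)|\lesssim e^{-(\sqrt{2\mu}+\beta)|x|}$ for some $\beta>0$.
\item[(A4)] $\calH$ has no eigenvalue in $(-\infty,-\mu)\cup(\mu,\infty)$.
\item[(A5)] The equation $\calH\Psi=\mu\Psi$ has a non-zero bounded solution.
\item[(A6)] The bounded solutions of $\calH\Psi=\mu\Psi$ satisfy
$\int_\R e^{\pm\sqrt{2\mu}\,y}(V_2\Psi_1+V_1\Psi_2)(y)\,\ud y=0$.
\end{enumerate}
\end{assumption}

In \cite{Li}, (A5) is phrased as the non-invertibility of an auxiliary operator. This implies the form above, as we check in Remark~\ref{remark: A5}. Let $\Pd$ be the Riesz projection associated with the discrete spectrum, which turns out to be finite, and put $\Ps:=I-\Pd$.

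\begin{theorem}[{\cite[Theorem 1.4]{Li}}]\label{theorem: main}
Assume (A3)--(A6). Up to a unimodular factor, there is exactly one bounded solution $\Psi$ of $\calH\Psi=\mu\Psi$ with
\begin{equation}\label{eqn: normalization}
\lim_{x\to\infty}\big(|\Psi_1(x)|^2+|\Psi_1(-x)|^2\big)=2.
\end{equation}
For all $t\neq0$ and all $f\in L^1\cap L^2$,
\begin{align}
\|e^{it\calH}\Ps f\|_{L^\infty}&\lesssim|t|^{-\frac12}\|f\|_{L^1},\label{eqn: unweighted}\\
\|\jap x^{-2}(e^{it\calH}\Ps-F_t)f\|_{L^\infty}&\lesssim|t|^{-\frac32}\|\jap x^2f\|_{L^1},\label{eqn: weighted}
\end{align}
where
\begin{equation}\label{eqn: Ft}
F_tf:=\frac{e^{it\mu}}{\sqrt{-4\pi it}}\langle\sigma_3\Psi,f\rangle\Psi-\frac{e^{-it\mu}}{\sqrt{4\pi it}}\langle\sigma_3\sigma_1\Psi,f\rangle\sigma_1\Psi .
\end{equation}
\end{theorem}

We deduce this from a formula for the propagator that holds under weaker hypotheses.

\begin{assumption}\label{assumption: weak}\
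\begin{enumerate}
\item[(H1)] $|V_1(x)|+|V_2(x)|\lesssim e^{-\gamma|x|}$ for some $\gamma>0$.
\item[(H2)] $\calH$ has no eigenvalue in $[\mu,\infty)$.
\end{enumerate}
\end{assumption}

Let $\calN$ be the space of bounded solutions of $\calH\Psi=\mu\Psi$. By Lemma~\ref{lemma: bounded solutions} below, under (H1) and (H2) the form
\begin{equation}\label{eqn: inner product}
(\psi,\varphi)_\infty:=\tfrac12\Big(\overline{\psi_1(+\infty)}\,\varphi_1(+\infty)+\overline{\psi_1(-\infty)}\,\varphi_1(-\infty)\Big)
\end{equation}
is an inner product on $\calN$. In particular $\dim\calN\le2$. Given an orthonormal basis $\{\Psi^j\}$ of $\calN$, we set
\[
\Pi f:=\sum_j\langle\sigma_3\Psi^j,f\rangle\Psi^j,\qquad\text{with kernel}\quad \Pi(x,y)=\sum_j\Psi^j(x)\Psi^j(y)^*\sigma_3 .
\]

\begin{theorem}\label{theorem: kernel}
Assume (H1) and (H2). There is a $\C^{2\times2}$-valued function $B(s;x,y)$ satisfying
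\begin{equation}\label{eqn: B}
\sup_{x,y\in\R}\int_\R\jap s^2|B(s;x,y)|\,\ud s<\infty,\qquad \ue_{11}+\int_\R B(s;x,y)\,\ud s=\Pi(x,y),
\end{equation}
such that for $t\neq0$ we have $e^{it\calH}\Ps=\calK_t+\sigma_1\calK_{-t}\sigma_1$ on $L^1\cap L^2$, where $\calK_t$ has the kernel
\begin{equation}\label{eqn: kernel}
\calK_t(x,y)=\frac{e^{it\mu}}{\sqrt{-4\pi it}}\left(e^{-i\frac{(x-y)^2}{4t}}\ue_{11}+\int_\R e^{-i\frac{(|x|+|y|+s)^2}{4t}}B(s;x,y)\,\ud s\right).
\end{equation}
\end{theorem}

We add three comments.
\begin{enumerate}
\item The estimate \eqref{eqn: unweighted} holds because the exponentials in \eqref{eqn: kernel} have modulus one, and \eqref{eqn: weighted} holds because they are close to one. The same reasoning covers the regular case $\calN=\{0\}$ and the case $\dim\calN=2$. Condition (A6) serves only to show that $\mu$ is not an eigenvalue and that $\dim\calN\le1$.
\item The proof rests on one observation. After division by $e^{iz(|x|+|y|)}$, the difference of the perturbed and free resolvent kernels at energy $\mu+z^2$ is a meromorphic function of $z$ with values in a space with the \emph{supremum norm} in $(x,y)$. Uniformity in $(x,y)$ near $z=0$ thus reduces to the qualitative question of the order of a pole. All bounds on $z$-derivatives then come from Cauchy's inequalities.
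\item Exponential decay is essential to this argument, although any rate suffices. It is a hypothesis of \cite[Theorem 1.4]{Li}, but most steps of the proof given there use only polynomial decay.
\end{enumerate}

\subsection{Previous works}
For regular thresholds, decay estimates for \eqref{eqn: H} are due to Buslaev--Perel'man \cite{BP} and Krieger--Schlag \cite{KS}; see also Collot--Germain \cite{CG}. These works construct matrix Jost solutions and a distorted Fourier transform. That construction was extended to the resonant case by Li--L\"uhrmann \cite{LL} for the cubic equation, and by Chen--Moutinho \cite{CM} for smooth even potentials. The proof in \cite{Li} instead applies the inversion scheme of Jensen--Nenciu \cite{JN} twice, estimates nine families of oscillatory integrals at low energy, and finds $F_t$ by summing the leading parts of five of them. Intermediate energies are handled separately. The high energy estimates and the spectral representation are quoted from \cite{KS} and from Erdo\u{g}an--Schlag \cite{ES}. The scalar analogue of Theorem~\ref{theorem: main} is due to Goldberg \cite{Gol}, and was sharpened by Egorova--Holzleitner--Teschl \cite{EHT}.

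Several ingredients below are known. The reduction of a dispersive estimate to an $L^1$ bound for a Fourier transform in $z$ is taken from Goldberg--Schlag \cite{GS}. Egorova--Kopylova--Marchenko--Teschl \cite{EKMT} apply it to all energies at once in the scalar case, using Jost solutions. The phase $e^{iz|x|}$ is factored out of the free resolvent in \cite[Section 6]{Li} at intermediate energies. Meromorphic continuation for exponentially decaying potentials goes back at least to Dolph--McLeod--Thoe \cite{DMT}, and was applied to local decay by Rauch \cite{Rauch}. Lemma~\ref{lemma: poles} is a matrix version of the classical description of real poles on the line; see \cite[Chapter 2]{DZ} for scalar compactly supported potentials. Lemma~\ref{lemma: A6} is Li's Volterra argument, and Lemma~\ref{lemma: representation} follows the contour method of \cite{KS,ES}. We prove all three lemmas here. Our contribution is to carry out the continuation in the supremum norm and across the threshold, which makes the threshold expansions and the energy decomposition unnecessary.

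\subsection{Organization of the article}
Section~\ref{section: bounded} treats bounded solutions. Section~\ref{section: continuation} continues the resolvent to a strip, and Section~\ref{section: poles} analyzes its real poles. Section~\ref{section: estimates} contains the spectral representation and the proofs of both theorems. Assumption (H1) is in force throughout, and (H2) from Section~\ref{section: poles} on.

\subsection{Notation}
Function spaces consist of $\C^2$-valued functions on $\R$ unless stated otherwise. We write $\langle f,g\rangle=\int f^*g\,\ud x$ and $\jap x=(1+|x|^2)^{\frac12}$. Square roots are principal, and differential equations are understood in the sense of distributions. We set $\ue_1=(1,0)^\top$ and
\[
\ue_{11}=\begin{bmatrix}1&0\\0&0\end{bmatrix},\quad
\sigma_1=\begin{bmatrix}0&1\\1&0\end{bmatrix},\quad
\sigma_3=\begin{bmatrix}1&0\\0&-1\end{bmatrix},\quad
\calW=-\sigma_3\calV=\begin{bmatrix}V_1&V_2\\V_2&V_1\end{bmatrix}.
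\]
Thus $\sigma_3\calH=-\partial_x^2+\mu-\calW$ is formally symmetric, and $\sigma_1\calH\sigma_1=-\calH$. Finally, $Y$ is the Banach space of continuous functions $w$ whose limits $w(\pm\infty)$ exist and lie in $\C\ue_1$, with the supremum norm. The form \eqref{eqn: inner product} is defined on all of $Y$.

\section{Bounded solutions}\label{section: bounded}

\begin{lemma}\label{lemma: bounded solutions}
Let $\xi\in\R$ and let $\varphi$ be a bounded solution of $\calH\varphi=(\mu+\xi^2)\varphi$.
\begin{enumerate}
\item If $\xi=0$, then $\varphi\in Y$.
\item If $\varphi(x)\to0$ as $|x|\to\infty$, then $\varphi\in H^2$. Under (H2), it follows that $\varphi=0$.
\end{enumerate}
\end{lemma}

\begin{proof}
The function $h:=\calW\varphi$ decays exponentially. With $\kappa=\sqrt{\xi^2+2\mu}$, the equation reads $-\varphi_1''-\xi^2\varphi_1=h_1$ and $-\varphi_2''+\kappa^2\varphi_2=h_2$. Since $\varphi_2$ is bounded, variation of constants gives
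\begin{equation}\label{eqn: variation}
\varphi_1(x)=p_\pm(x)-\int_x^{\pm\infty}\frac{\sin\xi(y-x)}{\xi}h_1(y)\,\ud y,\qquad
\varphi_2(x)=\int_\R\frac{e^{-\kappa|x-y|}}{2\kappa}h_2(y)\,\ud y,
\end{equation}
where $p_\pm''+\xi^2p_\pm=0$, and the first quotient means $y-x$ if $\xi=0$. Hence $\varphi-p_\pm\ue_1$ decays exponentially as $x\to\pm\infty$. If $\xi=0$, boundedness forces $p_\pm$ to be constant, which proves (1). If $\varphi$ tends to zero, then $p_\pm=0$. So $\varphi\in L^2$, and $\varphi''\in L^2$ by the equation.
\end{proof}

\begin{lemma}\label{lemma: A6}
Assumptions (A3)--(A6) imply (H1), (H2) and $\dim\calN=1$.
\end{lemma}

\begin{proof}
Put $m=\sqrt{2\mu}$, and suppose that $\Psi\in\calN$ has $\Psi_1(+\infty)=0$. For $h=\calW\Psi$, condition (A6) gives $\int e^{-m(x-y)}h_2(y)\,\ud y=0$. Subtracting $\frac1{2m}$ times this from the second formula in \eqref{eqn: variation}, we find
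\[
\Psi_1(x)=-\int_x^\infty(y-x)h_1(y)\,\ud y,\qquad \Psi_2(x)=-\int_x^\infty\frac{\sinh m(y-x)}{m}h_2(y)\,\ud y .
\]
Both kernels are at most $e^{my}/m$ for $0\le x\le y$. By (A3), $\sup_{x\ge L}|\Psi|\le Ce^{-\beta L}\sup_{x\ge L}|\Psi|$ for all $L\geq0$. Thus $\Psi$ vanishes on a half-line, and hence everywhere by uniqueness for ODEs.

The functional $\Psi\mapsto\Psi_1(+\infty)$ is therefore injective on $\calN$, and (A5) gives $\dim\calN=1$. An eigenfunction at $\mu$ would belong to $H^2$ and so to the kernel of this functional. Together with (A4), this proves (H2), while (H1) is immediate from (A3).
\end{proof}

\begin{remark}\label{remark: A5}
The form of (A5) in \cite[Definition 4.4]{Li} implies ours. Under (A1), let $v=\calW^{\frac12}$, let $\calG_0$ have the kernel $-\frac12\diag(|x-y|,\,m^{-1}e^{-m|x-y|})$, and put $T=I-v\calG_0\sigma_3v$. The hypothesis there is that the compression of $T$ to $(v\ue_1)^\perp$ is not invertible. As $T-I$ is compact, there are then $\Phi\neq0$ and $c\in\C$ with $\Phi\perp v\ue_1$ and $T\Phi=c\,v\ue_1$. The function $\Psi=c\,\ue_1+\calG_0\sigma_3v\Phi$ satisfies $v\Psi=\Phi\ne0$ and $(\calH_0-\mu)\Psi=\sigma_3v\Phi=-\calV\Psi$. It is bounded because $\int(v\Phi)_1=0$ and $\big||x-y|-|x|\big|\le|y|$.
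\end{remark}

\section{Meromorphic continuation of the resolvent}\label{section: continuation}

We use the meromorphic Fredholm theorem \cite[Theorem XIII.13]{RS} in the following form. \emph{Let $T(z)$ be a meromorphic family of compact operators on a Hilbert space, defined on a connected open subset of $\C$, whose Laurent coefficients of negative order have finite rank. If $I+T(z)$ is invertible at one point, then $(I+T(z))^{-1}$ is meromorphic, and its Laurent coefficients of negative order have finite rank.}

Fix $\delta>0$ with $\delta<\sqrt\mu$ and $4\delta\le\gamma$, and let $S:=\{z\in\C:|\Im z|<\delta\}$. The even function $\kappa=\sqrt{z^2+2\mu}$ is holomorphic on $S$. Since $(\Re\kappa)^2\ge\Re(\kappa^2)>(\Re z)^2+\mu$, it satisfies $\Re\kappa>\max\{|z|,\sqrt\mu\}$. For $z\in S\setminus\{0\}$, a fundamental solution of $\calH_0-\mu-z^2$ is
\begin{equation}\label{eqn: R0}
\calR_0(z)(x,y):=\begin{bmatrix}\dfrac{i\,e^{iz|x-y|}}{2z}&0\\0&-\dfrac{e^{-\kappa|x-y|}}{2\kappa}\end{bmatrix}.
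\end{equation}
We remove the outgoing phase by setting
\[
\Gamma(z)(x,y):=e^{-iz|x|}\calR_0(z)(x,y),\qquad \Theta_y(z)(x):=\calV(x)\Gamma(z)(y,x)=e^{-iz|y|}\calV(x)\calR_0(z)(x,y).
\]
Using $\big||x-y|-|x|\big|\le|y|$ in the upper entry and $\delta|x|\le\delta|x-y|+\delta|y|$ in the lower one, we obtain
\begin{equation}\label{eqn: Gamma}
|\Gamma(z)(x,y)|\lesssim|z|^{-1}e^{\delta|y|},\qquad \lim_{x\to\pm\infty}\Gamma(z)(x,y)=\frac{i}{2z}e^{\mp izy}\ue_{11}.
\end{equation}

Let $X$ be the Hilbert space with norm $\|h\|_X=\|e^{2\delta|x|}h\|_{L^2}$. Matrix-valued functions are treated column by column. By \eqref{eqn: Gamma} and dominated convergence, $\Gamma(z)$ maps $X$ into $Y$, and $y\mapsto\Theta_y(z)$ is continuous with values in $X$. Moreover, for $z\in S\setminus\{0\}$,
\begin{equation}\label{eqn: three bounds}
\|\Gamma(z)\|_{X\to Y}+\sup_{y\in\R}\|\Theta_y(z)\|_X+\|\calV\calR_0(z)\|_{\mathrm{HS}(X)}\lesssim|z|^{-1}.
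\end{equation}
Indeed, $|\Theta_y(z)(x)|\lesssim|z|^{-1}e^{-3\delta|x|}$, and the Hilbert--Schmidt bound follows from
\[
e^{2\delta|x|}\,|\calV(x)\calR_0(z)(x,y)|\,e^{-2\delta|y|}\lesssim|z|^{-1}e^{-\delta|x|-\delta|y|}.
\]
After multiplication by $z$, all three kernels are holomorphic on $S$ for fixed $x,y$, with majorants independent of $z$. By Cauchy's inequalities they are then holomorphic in the norms of \eqref{eqn: three bounds}.

The residue of $\calV\calR_0(z)$ at $z=0$ has rank at most one. By \eqref{eqn: three bounds}, there is $z_1>0$ such that
\[
M(z):=I+\calV\calR_0(z)
\]
is invertible on $X$ with $\|M(z)^{-1}\|\le2$ whenever $z\in S$ and $|z|\ge z_1$. Hence $M(z)^{-1}$ is meromorphic on $S$. We define $\calR(z):=\calR_0(z)M(z)^{-1}$. Since $(\calH-\mu-z^2)\calR_0(z)=M(z)$ on $X$, away from a discrete set of $z$ we have
\begin{equation}\label{eqn: equation}
(\calH-\mu-z^2)\calR(z)f=f,\qquad f\in X.
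\end{equation}
The identity $\calR=\calR_0-\calR_0M^{-1}\calV\calR_0$ shows that $\calR(z)$ acts on $C_c^\infty$ through the kernel given by
\begin{equation}\label{eqn: R kernel}
-2iz\,\calR(z)(x,y)=\begin{bmatrix}e^{iz|x-y|}&0\\0&\frac{iz}{\kappa}e^{-\kappa|x-y|}\end{bmatrix}+e^{iz(|x|+|y|)}A(z;x,y),
\end{equation}
where
\[
A(z;x,y):=2iz\,\big[\Gamma(z)M(z)^{-1}\Theta_y(z)\big](x).
\]
Each factor in this product is meromorphic in norm. Together with \eqref{eqn: three bounds}, this proves the following.

\begin{lemma}\label{lemma: A}
The map $z\mapsto A(z;\cdot,\cdot)$ is meromorphic on $S$ with values in the space $C_b(\R^2;\C^{2\times2})$ of bounded continuous functions. For $|z|\ge z_1$ it has no poles, and $\sup_{x,y}|A(z;x,y)|\lesssim|z|^{-1}$.
\end{lemma}

\section{Poles on the real axis}\label{section: poles}

The next lemma treats the threshold and the interior of the essential spectrum together.

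\begin{lemma}\label{lemma: poles}
Let $f\in C_c^\infty$, and consider the $Y$-valued meromorphic function
\[
w_z:=e^{-iz|x|}\calR(z)f=\Gamma(z)M(z)^{-1}f.
\]
Then $zw_z$ has no real poles, and $-2iz\,w_z\to\Pi f$ in $Y$ as $z\to0$.
\end{lemma}

\begin{proof}
Fix $\xi\in\R$, and let $n\ge1$ be the smallest positive integer for which $w:=\lim_{z\to\xi}(z-\xi)^nw_z$ exists in $Y$. By \eqref{eqn: equation}, $\varphi:=e^{i\xi|x|}w$ solves $\calH\varphi=(\mu+\xi^2)\varphi$. Let $\psi=e^{i\xi|x|}q$ with $q\in Y$ be any solution of the same equation.

Take $z=\xi+i\eps$ with $\eps>0$ small, so that $|\calR(z)f|\lesssim_\eps e^{-\eps|x|}$. The differential equations give $\calR(z)f\in W^{2,1}$ and $\psi\in W^{2,\infty}$. We pair \eqref{eqn: equation} with $\sigma_3\psi$ and integrate by parts. As $\sigma_3\calH$ is formally symmetric,
\[
\langle\sigma_3\psi,f\rangle=(\xi^2-z^2)\langle\sigma_3\psi,\calR(z)f\rangle=-i\eps(z+\xi)\int_\R e^{-\eps|x|}q^*\sigma_3w_z\,\ud x .
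\]
Therefore
\begin{equation}\label{eqn: pairing}
\frac{i(z-\xi)^n}{2(z+\xi)}\langle\sigma_3\psi,f\rangle=\frac\eps2\int_\R e^{-\eps|x|}\,q^*\sigma_3\,(z-\xi)^nw_z\,\ud x\ \longrightarrow\ (q,w)_\infty\qquad\text{as }\eps\downarrow0 .
\end{equation}
The limit holds because $(z-\xi)^nw_z\to w$ uniformly, and because the probability measure $\frac\eps2e^{-\eps|x|}\ud x$ sends half of its mass to each of $\pm\infty$.

If $\xi\ne0$ or $n\ge2$, the left side of \eqref{eqn: pairing} tends to zero. Choosing $\psi=\varphi$ gives $w(\pm\infty)=0$, and so $w=0$ by Lemma~\ref{lemma: bounded solutions}. Thus $w_z$ has no pole at $\xi\neq0$, and at most a simple pole at $0$.

If $\xi=0$ and $n=1$, then $w\in\calN$. By Lemma~\ref{lemma: bounded solutions}, every $\psi\in\calN$ is admissible in \eqref{eqn: pairing}, which becomes $(\psi,w)_\infty=\frac i2\langle\sigma_3\psi,f\rangle$. Expanding $w$ in the basis $\{\Psi^j\}$ yields $w=\frac i2\Pi f$.
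\end{proof}

\begin{proposition}\label{prop: A}
There is $\eta\in(0,\delta)$ such that $A$ has no poles in $|\Im z|\le\eta$, and in this strip
\begin{equation}\label{eqn: A bound}
\sup_{x,y\in\R}|A(z;x,y)|\lesssim\jap z^{-1}.
\end{equation}
Moreover, $\ue_{11}+A(0;x,y)=\Pi(x,y)$.
\end{proposition}

\begin{proof}
Suppose that $A$ has a pole at $\xi\in\R$, with leading coefficient $A_*\neq0$. The first term on the right of \eqref{eqn: R kernel} is holomorphic. So Lemma~\ref{lemma: poles} gives $\int A_*(x,y)e^{i\xi|y|}f(y)\,\ud y=0$ for all $x\in\R$ and $f\in C_c^\infty$, which is a contradiction.

By Lemma~\ref{lemma: A}, the set $|\Im z|\le\delta/2$ contains finitely many poles. None of them is real, so a narrower closed strip contains none. There \eqref{eqn: A bound} follows from Lemma~\ref{lemma: A} for $|z|\ge z_1$, and from continuity in $C_b$ and compactness for $|z|\le z_1$. For the last claim, let $z\to0$ in \eqref{eqn: R kernel} and apply Lemma~\ref{lemma: poles}.
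\end{proof}

\section{Dispersive estimates}\label{section: estimates}

We first express the evolution through $\calR(z)$. For $N>0$ and $t\neq 0$, let $\calK_{t,N}$ have the kernel
\[
\calK_{t,N}(x,y):=\frac{e^{it\mu}}{\pi i}\int_{-N}^Ne^{itz^2}z\,\calR(z)(x,y)\,\ud z .
\]

\begin{lemma}\label{lemma: representation}
The discrete spectrum of $\calH$ is finite. For $f,g\in C_c^\infty$ and $t\ne0$,
\[
\langle g,e^{it\calH}\Ps f\rangle=\lim_{N\to\infty}\big\langle g,(\calK_{t,N}+\sigma_1\calK_{-t,N}\sigma_1)f\big\rangle .
\]
\end{lemma}

\begin{proof}
Let $b=\|\calV\|_{L^2\to L^2}$. Since $\calH_0$ is self-adjoint, $\|e^{it\calH}\|\le e^{b|t|}$, and the spectrum of $\calH$ lies in $|\Im\lambda|\le b$. The Fredholm theorem, applied to $\calV(\calH_0-\lambda)^{-1}$, shows that $(\calH-\lambda)^{-1}$ is meromorphic on $\C\setminus\Sigma$. Its poles form the discrete spectrum. Put $\rho(\lambda):=\langle g,(\calH-\lambda)^{-1}f\rangle$.

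For $0<\Im z<\eta$ outside a discrete set, $\calR(z)f$ belongs to $H^2$ and solves \eqref{eqn: equation}. Hence
\[
\rho(\mu+z^2)=\langle g,\calR(z)f\rangle,\qquad 0<\Im z<\eta .
\]
These points $\mu+z^2$ fill $U\setminus\Sigma$, where $U:=\{\mu+z^2:|\Im z|<\eta\}$ is the interior of a parabola around $[\mu,\infty)$. By \eqref{eqn: R kernel} and Proposition~\ref{prop: A}, the function $\rho$ is holomorphic on $U\setminus\Sigma$, where it satisfies
\begin{equation}\label{eqn: rho}
|\rho(\lambda)|\lesssim_{f,g}|\lambda-\mu|^{-\frac12}.
\end{equation}
It has the continuous boundary values $\rho(\mu+z^2\pm i0)=\langle g,\calR(\pm z)f\rangle$ for $z>0$. The symmetry
\begin{equation}\label{eqn: symmetry}
(\calH-\lambda)^{-1}=-\sigma_1(\calH+\lambda)^{-1}\sigma_1
\end{equation}
gives the corresponding facts on $-U$. As $f$ and $g$ are arbitrary, all poles of the resolvent lie in $\{|\Im\lambda|\le b\}\setminus(U\cup-U)$. This is a compact subset of $\C\setminus\Sigma$, so there are finitely many.

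Next fix $c>b$, and let $\phi(\tau):=\langle g,e^{i\tau\calH}f\rangle$, which is a $C^1$ function. The resolvent is the Laplace transform of the group:
\[
\rho(\lambda)=-i\int_0^\infty e^{-i\tau\lambda}\phi(\tau)\,\ud\tau\quad(\Im\lambda=-c),\qquad
\rho(\lambda)=i\int_{-\infty}^0e^{-i\tau\lambda}\phi(\tau)\,\ud\tau\quad(\Im\lambda=c).
\]
Pointwise Fourier inversion at $\tau=t\neq0$ gives
\[
\phi(t)=\lim_{\Lambda\to\infty}\frac1{2\pi i}\left(\int_{-\Lambda+ic}^{\Lambda+ic}-\int_{-\Lambda-ic}^{\Lambda-ic}\right)e^{it\lambda}\rho(\lambda)\,\ud\lambda .
\]
We apply the residue theorem to the rectangle $|\Re\lambda|\le\Lambda$, $|\Im\lambda|\le c$, slit along $\Sigma$. For large $\Lambda$ its vertical sides lie in $U\cup-U$. By \eqref{eqn: rho} and \eqref{eqn: symmetry}, they contribute $O(\Lambda^{-\frac12})$, and small circles around $\pm\mu$ contribute nothing in the limit. The poles contribute $\langle g,e^{it\calH}\Pd f\rangle$. Thus
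\[
\langle g,e^{it\calH}\Ps f\rangle=\lim_{\Lambda\to\infty}\frac1{2\pi i}\int_{\mu<|\lambda|<\Lambda}e^{it\lambda}\big[\rho(\lambda+i0)-\rho(\lambda-i0)\big]\,\ud\lambda .
\]
Write $\Lambda=\mu+N^2$. The substitution $\lambda=\mu+z^2$ turns the part with $\lambda>\mu$ into $\langle g,\calK_{t,N}f\rangle$. By \eqref{eqn: symmetry}, the part with $\lambda<-\mu$ equals $\langle g,\sigma_1\calK_{-t,N}\sigma_1f\rangle$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{theorem: kernel}]
By \eqref{eqn: A bound} and Cauchy's inequalities, $|\partial_z^kA(z;x,y)|\lesssim\jap z^{-1}$ for $z\in\R$ and $0\le k\le3$. Hence $A(\cdot\,;x,y)$ is bounded in $H^3(\R)$, uniformly in $(x,y)$. By Plancherel's theorem and the Cauchy--Schwarz inequality,
\[
A(z;x,y)=\int_\R e^{izs}B(s;x,y)\,\ud s,\qquad \|\jap s^2B\|_{L^1_s}\lesssim\|\jap s^3B\|_{L^2_s}\lesssim1 .
\]
Taking $z=0$ and using Proposition~\ref{prop: A} completes the proof of \eqref{eqn: B}.

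Now insert \eqref{eqn: R kernel} into the definition of $\calK_{t,N}$. The entry $\frac{iz}\kappa e^{-\kappa|x-y|}$ is odd in $z$ and integrates to zero. With $G_N(r):=\frac1{2\pi}\int_{-N}^Ne^{itz^2+izr}\,\ud z$, Fubini's theorem gives
\[
\calK_{t,N}(x,y)=e^{it\mu}\left(G_N(|x-y|)\,\ue_{11}+\int_\R G_N(|x|+|y|+s)B(s;x,y)\,\ud s\right).
\]
Completing the square turns $G_N$ into a Fresnel integral. So $|G_N(r)|\lesssim|t|^{-\frac12}$ uniformly in $N$ and $r\in\R$, and $G_N(r)\to e^{-ir^2/4t}/\sqrt{-4\pi it}$ as $N\to\infty$. It follows that $\calK_{t,N}(x,y)\to\calK_t(x,y)$ pointwise and boundedly. Lemma~\ref{lemma: representation} and dominated convergence yield the asserted identity on $C_c^\infty$. It extends to $L^1\cap L^2$ by density, since $e^{it\calH}\Ps$ is bounded on $L^2$ and $\calK_{\pm t}$ have bounded kernels.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{theorem: main}]
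By Lemma~\ref{lemma: A6}, Theorem~\ref{theorem: kernel} applies and $\dim\calN=1$. Condition \eqref{eqn: normalization} says that $(\Psi,\Psi)_\infty=1$. It therefore determines $\Psi$ up to a unimodular factor, and $\Pi f=\langle\sigma_3\Psi,f\rangle\Psi$.

From \eqref{eqn: B} and \eqref{eqn: kernel} we get $|\calK_t(x,y)|\lesssim|t|^{-\frac12}$, which proves \eqref{eqn: unweighted}. Next put $F_t^+:=e^{it\mu}\,\Pi/\sqrt{-4\pi it}$. By \eqref{eqn: B}, its kernel is obtained from \eqref{eqn: kernel} by replacing both exponentials inside the parentheses with $1$. Since $|e^{i\theta}-1|\le|\theta|$ for real $\theta$,
\[
|\calK_t(x,y)-F_t^+(x,y)|\lesssim|t|^{-\frac32}\left((x-y)^2+\int_\R(|x|+|y|+s)^2|B(s;x,y)|\,\ud s\right)\lesssim|t|^{-\frac32}(1+x^2+y^2).
\]
Finally, $1+x^2+y^2\le\jap x^2\jap y^2$, and $\sigma_1\sigma_3=-\sigma_3\sigma_1$ shows that $F_t^++\sigma_1F_{-t}^+\sigma_1$ is the operator $F_t$ in \eqref{eqn: Ft}. This proves \eqref{eqn: weighted}.
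\end{proof}

\end{document}
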